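\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\bB}{\mathbb B}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tX}{\widetilde X}
\newcommand{\Zf}{\mathbb Z_{p^f}}

\begin{document}

\title{Finiteness of logarithmic crystalline representations via Wronskians}
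\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective scheme $X$ with a simple normal crossings divisor $S$ over the integers of an unramified $p$-adic field $K$. Krishnamoorthy, Yang and Zuo showed that the geometrically absolutely irreducible log crystalline $\Zf$-local systems of rank $r$ on $X_K\setminus S_K$ fall into finitely many isomorphism classes over $\bar K$. We give a short proof, which needs no bound on the Hodge--Tate weights. It deduces the result from the finiteness theorem of Abe and Lafforgue for curves by means of a maximum principle and a Wronskian.
\end{abstract}

\maketitle

\section{Introduction}

We work throughout in the following situation.

\begin{setup}\label{setup}
Fix a prime $p$, integers $r,f\geq 1$ and a finite field $k\supset\mathbb F_{p^f}$. Write $W=W(k)$, $K=W[1/p]$ and $E=\mathbb Q_{p^f}\subset K$. Let $X$ be a smooth projective $W$-scheme with geometrically connected fibers, and let $U\subset X$ be the complement of a relative simple normal crossings divisor $S$. For a base point $x\in U(\bar K)$, put $\Gamma=\pi_1(U_K,x)$ and $\bar\Gamma=\pi_1(U_{\bar K},x)$.
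\end{setup}

\begin{thm}\label{main}
In Setup \ref{setup}, let $\rho\colon\Gamma\to\GL_r(\Zf)$ range over the log crystalline representations for which $\rho|_{\bar\Gamma}\otimes E$ is absolutely irreducible. Then the restrictions $\rho|_{\bar\Gamma}$ fall into finitely many $\GL_r(\Zf)$-conjugacy classes.
\end{thm}

For odd $p$ and Hodge--Tate weights in an interval $[a,a+p-1]$, this is the main theorem of Krishnamoorthy--Yang--Zuo \cite{KYZ2}, which extends their earlier result \cite{KYZ1}. It is modeled on Deligne's finiteness theorem for variations of Hodge structure \cite{Del87}; Litt \cite{Lit21} proves an $\ell$-adic relative.

The earlier proofs, like ours, start from the finiteness of irreducible $F$-isocrystals supplied by the Langlands correspondence. The work lies in getting from the isocrystal back to $\rho$. In \cite{KYZ2} this is done with Higgs--de Rham flows, a count of lattices and Hodge filtrations, and the $p$-adic Simpson correspondence. The simplest earlier proof that we know, and the closest to ours, is due to Liu and Yang \cite{LY26}. They already remove the bound on the weights and also allow ramified fields, so the statement of Theorem \ref{main} is not new. They show first that the isocrystal of $\rho$ is irreducible, and then that it determines $\rho|_{\bar\Gamma}\otimes E$. Both steps use the logarithmic primitive comparison theorem, in the form \cite[Lemma 3.6.1]{DLLZb}. For the first step they also realize a twist of the determinant of a subobject by a crystalline character, using Crew's unit-root correspondence and a theorem of Guo--Reinecke, and they recover a subrepresentation through the Pl\"ucker embedding.

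We argue instead as one would for an ordinary differential equation. A logarithmic connection $N$ on a curve has a space $\Sol(N)$ of solutions on the profinite universal cover, on which $\bar\Gamma$ acts by monodromy. A maximum principle shows that the trivial connection has only constant solutions (Lemma \ref{constants}). If $N$ comes from \emph{any} irreducible quotient of the isocrystal of $\rho$, a Wronskian then identifies $\rho|_{\bar\Gamma}$ with $\Sol(N)$ after extension of scalars (Lemma \ref{wronskian}). There are only finitely many such $N$. Thus we need not prove that the isocrystal is irreducible, we construct no auxiliary local system, and we use no cohomological comparison theorem. Finiteness of isocrystals is needed only on curves, whereas \cite{LY26} invokes the theorem of Abe--Esnault \cite{AE19} in all dimensions.

Several ideas are borrowed. The reduction to curves and the appeal to Abe and Lafforgue come from \cite{KYZ1,KYZ2}. We share with \cite{LY26} the use of de Rham periods and of determinants of finite order, and the count of lattices at the end; such determinants go back to Deligne's proof of semisimplicity \cite[\S4.2]{Del71}. The statement of Lemma \ref{constants} is a known consequence of the primitive comparison theorem, and Heuer \cite{Heu22} uses the constancy of functions on the universal cover to pass from bundles to representations. Lemma \ref{wronskian} adapts the classical proof that a globally generated bundle with torsion determinant on a proper variety is trivial.

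\section{Preliminaries}

We begin by cutting down the dimension.

\begin{lem}\label{curves}
If Theorem \ref{main} holds whenever $X/W$ is a curve, then it holds in general.
\end{lem}

\begin{proof}
In relative dimension $0$ the group $\bar\Gamma$ is trivial. Suppose that the relative dimension is at least $2$, and embed $X$ in a projective space over $W$. We may enlarge $k$, since this preserves $\bar\Gamma$ and the hypotheses on $\rho$. By Bertini's theorem over $\bar k$, we may therefore choose a hyperplane over $k$ transverse to $X_k$ and to all intersections of components of $S_k$. Any lift of it to $W$ cuts out a smooth $X'/W$ on which $S\cap X'$ is a relative simple normal crossings divisor. By the Lefschetz theorem \cite[Theorem 1.1]{EK16}, $(U\cap X')_{\bar K}$ is connected and its fundamental group surjects onto $\bar\Gamma$. So restriction to $X'$ preserves absolute irreducibility and keeps non-isomorphic representations of $\bar\Gamma$ non-isomorphic. It also preserves the property of being log crystalline. Now induct on the dimension.
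\end{proof}

From now on $X/W$ is a curve. A \emph{connection} means a vector bundle on $X_{\bar K}$ with a connection having logarithmic poles along $S_{\bar K}$.

Let $\mathcal F$ be the category of convergent log $F$-isocrystals on $(X_k,S_k)$ with nilpotent residues and coefficients in $\bar K$, where $F$ is the $|k|$-power Frobenius. Evaluation on the lift $(X,S)$, followed by GAGA, is a tensor functor from $\mathcal F$ to connections. By \cite[Theorem 6.4.5]{Ked07}, restriction identifies $\mathcal F$ with the category of overconvergent $F$-isocrystals on $U_k$ with coefficients in $\bar K$ and unipotent local monodromy. Unipotence passes to subquotients. Hence every nonzero object of $\mathcal F$ has an irreducible quotient, and the induced map of connections is generically surjective.

The following consequence of the Langlands correspondence \cite{Abe18,Laf02} is also the input of \cite{KYZ2}. See \cite[Corollary 2.1.5 of the preprint version]{Ked22}, or the case of curves in \cite[Corollary 4.3]{AE19}; unipotence provides the bound on ramification.

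\begin{thm}[Abe, Lafforgue]\label{abe}
In each rank, $\mathcal F$ has only finitely many irreducible objects, up to isomorphism and twist by rank one objects pulled back from $\Spec k$.
\end{thm}

\begin{lem}\label{list}
Let $\mathcal N$ be the set of isomorphism classes of connections that underlie irreducible objects of $\mathcal F$ of rank at most $r$. Then $\mathcal N$ is finite, and for each $N\in\mathcal N$ the connection $(\det N)^{\otimes n}$ is trivial for some $n\geq1$.
\end{lem}

\begin{proof}
The twists in Theorem \ref{abe} do not change the connection, so $\mathcal N$ is finite. All tensor powers of $\det N$ lie in $\mathcal N$, so two of them are isomorphic.
\end{proof}

Next we set up the periods. Let $C$ be the completion of $\bar K$, and let $B=B_{\dR}^+[1/t]$ be Fontaine's field of de Rham periods. Let $Y_i$ run over the smooth compactifications of the pointed connected finite \'etale covers of $(U_K,x)$. The \emph{universal cover} $\tX=\varprojlim Y_i$ is a quasi-compact object of the pro-Kummer \'etale site of the log adic space attached to $(X_K,S_K)$. It is a Galois cover of $X_{\bar K}$ with group $\bar\Gamma$, and it has a $C$-point $\tilde x$ above $x$. We use three local properties of the usual sheaves on this site; see \cite[\S\S5.3--5.4]{DLLZa} for the first and \cite[\S\S2.2--2.4]{DLLZb} for the others.

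\begin{itemize}
\item[(P1)] The site has a basis of objects $Z=\varprojlim\Spa(A_j,A_j^\circ)$, with $K$-affinoid algebras $A_j$ and finite surjective transition maps, such that $\hO^+(Z)$ is the $p$-adic completion of $\varinjlim A_j^\circ$ and $\hO(Z)=\hO^+(Z)[1/p]$.
\item[(P2)] Over $X_{\bar K}$, the sheaf of $B_{\dR}^+$-algebras $\bB_{\dR}^+$ is $t$-torsion free and $t$-adically complete, with $\bB_{\dR}^+/t=\hO$ and $\bB_{\dR}^+[1/t]=\bB_{\dR}$.
\item[(P3)] The sheaf of $\cO$-algebras $\cB:=\cO\bB_{\dR,\log}$ has a logarithmic connection extending $d$, whose sheaf of horizontal sections is $\bB_{\dR}$.
\end{itemize}

\begin{defi}
The \emph{solution space} of a connection $N$ is
\[\Sol(N)=H^0(\tX,N\otimes_{\cO}\cB)^{\nabla=0}.\]
It is a $B$-vector space with a $B$-linear action of $\bar\Gamma$, and it is functorial in $N$.
\end{defi}

A representation $\rho\colon\Gamma\to\GL_r(\Zf)$ is \emph{log crystalline} if its local system $\mathbb L$ is associated, in the sense of Faltings, with a locally free log $F$-isocrystal $\mathcal E$ on $(X_k,S_k)$ carrying an action of $E$. This means that there is an isomorphism $\mathbb L\otimes_{\mathbb Z_p}\bB_{\crys}\cong\bB_{\crys}(\mathcal E)$ compatible with Frobenius and with $E$; see \cite{Fal89}, or \cite[Definition 4.18]{Ino25} for the present language. The representations attached to logarithmic Fontaine--Faltings modules, which are those considered in \cite{KYZ2}, are of this kind (see also Remark \ref{FF}).

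Extend scalars in this isomorphism to $\cB$. Since $\mathcal E$ is a crystal, Taylor's formula identifies the right side horizontally with $\mathcal E_X\otimes_{\cO}\cB$, where $\mathcal E_X$ is the value of $\mathcal E$ on $(X,S)$. Now pass to the summands on which $E$ acts through the inclusion $E\subset K$. This summand of $\mathcal E$ is stable under the $|k|$-power Frobenius, and the Frobenius structure forces it to be convergent with nilpotent residues. Writing $L=E^r$ for the space of $\rho\otimes E$, we obtain the only consequence of the definition that we need.

\begin{itemize}
\item[($*$)] There are a connection $V$ of rank $r$ underlying an object of $\mathcal F$, and a $\bar\Gamma$-equivariant $E$-linear map $L\to\Sol(V)$ whose image generates $V\otimes\cB$ over $\tX$.
\end{itemize}

The next two lemmas carry the proof.

\begin{lem}\label{constants}
The trivial connection has $\Sol(\cO)=B$.
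\end{lem}

\begin{proof}
We first show that $\hO(\tX)=C$. Let $T$ be the inverse limit of the Berkovich spaces of the $Y_i$. These are compact, Hausdorff and connected, so $T$ is too. Cover $\tX$ by finitely many objects $Z$ as in (P1). On each of them a section $g\in\hO(\tX)$ is a uniform limit of affinoid functions. Hence $|g|$ is continuous on $T$, its maximum lies in $p^{\mathbb Q}=|C^\times|$ unless $g=0$, and $g\in\hO^+(\tX)$ if this maximum is at most $1$. If $g$ is not constant, we may therefore subtract a constant and rescale so that
\[g(\tilde x)=0,\qquad \max_T|g|=1,\qquad g\in\hO^+(\tX).\]

Let $y\in T$. Represent it by a point of $\tX$ with values in a complete algebraically closed field $\Omega\supset C$, with residue field $\kappa$. Take any valuation ring of $\kappa$. It contains $\bar{\mathbb F}_p$, so its preimage $\Omega^+\subset\cO_\Omega$ is a valuation ring containing $\cO_C$. Since the $Y_i$ are proper, $y$ extends uniquely to compatible maps $\Spa(\Omega,\Omega^+)\to Y_i$. This point of $\tX$ lifts to one of the $Z$, so $g(y)\in\Omega^+$. Thus the residue class of $g(y)$ lies in every valuation ring of $\kappa$, and hence is algebraic over $\mathbb F_p$. In other words, $|g(y)-c|<1$ for some $c\in\cO_C$.

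It follows that the open sets $\{|g-c|<1\}$, with $c$ running through representatives of the residue field of $C$, partition $T$. The set $\{|g|<1\}$ contains $\tilde x$, so by connectedness it is all of $T$. This contradicts $\max_T|g|=1$, and so $\hO(\tX)=C$.

Put $A=\bB_{\dR}^+(\tX)$. By (P2), $A$ is $t$-torsion free and $t$-adically separated, and $A/tA$ embeds in $\hO(\tX)=C$. So $A=B_{\dR}^++tA$, and successive approximation gives $A=B_{\dR}^+$. By (P3) and the quasi-compactness of $\tX$, we get $\Sol(\cO)=\bB_{\dR}(\tX)=A[1/t]=B$.
\end{proof}

\begin{lem}\label{wronskian}
Let $L$ and $V$ be as in $(*)$, with $L$ absolutely irreducible under $\bar\Gamma$. Let $V\to N$ be a generically surjective map of connections, where $N\neq0$ and $(\det N)^{\otimes n}$ is trivial for some $n\geq1$. Then the induced $\bar\Gamma$-equivariant map
\[L\otimes_EB\longrightarrow\Sol(N)\]
is an isomorphism.
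\end{lem}

\begin{proof}
Let $s$ be the rank of $N$, and let $w_1,\dots,w_r\in\Sol(N)$ be the images of a basis of $L$. For each subset $I\subset\{1,\dots,r\}$ of size $s$, form the Wronskian
\[w_I=\bigwedge_{i\in I}w_i\in\Sol(\det N).\]
Then $w_I^{\otimes n}$ lies in $\Sol((\det N)^{\otimes n})\cong\Sol(\cO)$, which is the field $B$ by Lemma \ref{constants}.

Over the nonempty open set where $V\to N$ is onto, the $w_i$ generate $N\otimes\cB$, so the $w_I$ generate the invertible module $\det N\otimes\cB$. Nilpotent elements cannot generate the unit ideal of a nonzero ring, so some $w_I^{\otimes n}$ is nonzero. It is then a unit of $B$. Hence this $w_I$ generates $\det N\otimes\cB$ over all of $\tX$, which means that $(w_i)_{i\in I}$ is a basis of $N\otimes\cB$.

As this basis is horizontal, a section $\sum_{i\in I}b_iw_i$ is horizontal exactly when each $b_i$ lies in $\Sol(\cO)=B$. So $\Sol(N)=\bigoplus_{i\in I}Bw_i$, and the map in the statement is surjective and nonzero. It is injective because $L\otimes_EB$ is irreducible.
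\end{proof}

\begin{rmk}\label{FF}
For Fontaine--Faltings modules, the map in $(*)$ is built into the construction of $\rho$. Indeed, Faltings' functor \cite{Fal89,LYZ25} sends a module to a group of maps from its crystal to the crystalline period ring, and such maps are solutions of the dual connection. The generation property was used only to find a nonzero $w_I^{\otimes n}$, and for this it is enough to know it on the fiber at one point of $U(W(\bar k))$. There it is the admissibility theorem of Fontaine--Laffaille \cite[Th\'eor\`eme 8.4]{FL82}, which allows the whole range of weights $[0,p-1]$. Tate twists do not affect $(*)$.
\end{rmk}

\section{The Proof}

The argument is summarized by the following diagram. The set on the right is finite, and its image contains the image of the set on the left.
\[
\xymatrix@C=2.2cm{
R(\Zf)\ar@{->>}[r]^-{\text{Lemma \ref{lattices}}}_-{\text{finite-to-one}}
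& R(E)\ar[r]^-{\otimes_EB}_-{\text{injective}}
& \Rep_B(\bar\Gamma)
& \mathcal N\ar[l]_-{\Sol}
}
\]
The notation is as follows.
\begin{itemize}
\item $R(\Zf)$ is the set of isomorphism classes of the restrictions $\rho|_{\bar\Gamma}$ in Theorem \ref{main}.
\item $R(E)$ is the set of isomorphism classes of the representations $\rho|_{\bar\Gamma}\otimes E$.
\item $\Rep_B(\bar\Gamma)$ consists of the isomorphism classes of $B$-vector spaces with a linear action of $\bar\Gamma$. No topology is involved.
\item $\mathcal N$ is the finite set of connections from Lemma \ref{list}.
\end{itemize}

The arrow on the left is handled by a standard argument.

\begin{lem}\label{lattices}
The map $R(\Zf)\to R(E)$ has finite fibers.
\end{lem}

\begin{proof}
Fix $\rho$. It suffices to show that $E^r$ has finitely many $\rho(\bar\Gamma)$-stable lattices up to scaling. By Burnside's theorem $\rho(\bar\Gamma)$ spans $M_r(E)$, so its $\Zf$-span contains $p^mM_r(\Zf)$ for some $m$. Scale a stable lattice $\Lambda$ so that it lies in $\Zf^r$ and contains a vector $v\notin p\Zf^r$. Then
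\[p^m\Zf^r=p^mM_r(\Zf)\,v\subset\Lambda\subset\Zf^r,\]
which leaves finitely many possibilities for $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{curves} we may assume that $X/W$ is a curve. Let $L\in R(E)$, and take $V$ as in $(*)$. An irreducible quotient of the corresponding object of $\mathcal F$ gives a generically surjective map $V\to N$ with $N\in\mathcal N$. By Lemmas \ref{list} and \ref{wronskian},
\[L\otimes_EB\cong\Sol(N).\]
Since $\mathcal N$ is finite, $R(E)$ has finite image in $\Rep_B(\bar\Gamma)$.

Equivariance is a linear condition, so for $L,L'\in R(E)$ we have
\[\Hom_{\bar\Gamma}(L,L')\otimes_EB=\Hom_{\bar\Gamma}(L\otimes_EB,L'\otimes_EB).\]
As $L$ and $L'$ are irreducible, they are therefore isomorphic as soon as they become so over $B$. Hence $R(E)$ is finite, and by Lemma \ref{lattices} so is $R(\Zf)$.
\end{proof}

\begin{thebibliography}{DLLZ23b}

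\bibitem[Abe18]{Abe18} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018), 921--1057.

\bibitem[AE19]{AE19} T. Abe and H. Esnault, \emph{A Lefschetz theorem for overconvergent isocrystals with Frobenius structure}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 1243--1264.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del87]{Del87} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 1--19.

\bibitem[DLLZ23a]{DLLZa} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic adic spaces: some foundational results}, in: $p$-adic Hodge theory, singular varieties, and non-abelian aspects, Simons Symposia, Springer, 2023.

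\bibitem[DLLZ23b]{DLLZb} H. Diao, K.-W. Lan, R. Liu and X. Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. \textbf{36} (2023), 483--562.

\bibitem[EK16]{EK16} H. Esnault and L. Kindler, \emph{Lefschetz theorems for tamely ramified coverings}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5071--5080.

\bibitem[Fal89]{Fal89} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois-representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FL82]{FL82} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982), 547--608.

\bibitem[Heu22]{Heu22} B. Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma \textbf{10} (2022), e82.

\bibitem[Ino25]{Ino25} K. Inoue, \emph{Log prismatic $F$-crystals and realization functors}, arXiv:2505.01084.

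\bibitem[Ked07]{Ked07} K. S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem[Ked22]{Ked22} K. S. Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art. 20; arXiv:1811.00204.

\bibitem[KYZ20a]{KYZ1} R. Krishnamoorthy, J. Yang and K. Zuo, \emph{Finiteness of logarithmic crystalline representations}, arXiv:2005.13472.

\bibitem[KYZ20b]{KYZ2} R. Krishnamoorthy, J. Yang and K. Zuo, \emph{Finiteness of logarithmic crystalline representations II}, arXiv:2009.00074.

\bibitem[Laf02]{Laf02} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[Lit21]{Lit21} D. Litt, \emph{Arithmetic representations of fundamental groups, II: Finiteness}, Duke Math. J. \textbf{170} (2021), 1851--1897.

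\bibitem[LY26]{LY26} Z. Liu and J. Yang, \emph{Geometric detection and finiteness of log crystalline local systems}, arXiv:2609.26318.

\bibitem[LYZ25]{LYZ25} Z. Liu, J. Yang and K. Zuo, \emph{Logarithmic crystalline representations}, arXiv:2504.14246.

\end{thebibliography}

\end{document}
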